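\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cO}{\mathcal O}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

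\title[Identities of Poisson algebras]{The finite basis problem for finite-dimensional Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the polynomial identities of a finite-dimensional Poisson algebra over a field of characteristic zero follow from finitely many of them, and that the same holds for every subvariety of the variety it generates. We deduce this from a Noetherian property of the tensor powers of a Lie algebra of generic matrices, on which derivations act as vector fields.
\end{abstract}

\maketitle

\section{Introduction and Results}

A Poisson algebra over a field $\kk$ is a commutative associative algebra with a Lie bracket $\{-,-\}$ which is a derivation in each argument. We assume that $\kk$ has characteristic zero; our results hold with or without a unit in the signature. A variety of algebras is \emph{finitely based} if it can be defined by finitely many identities, and has the \emph{Specht property} if all of its subvarieties, itself included, are finitely based.

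\begin{mydef}
For $d,m\geq 2$, let $\mathcal P_{d,m}$ be the variety of Poisson algebras which satisfy all Lie identities of $\mathfrak{sl}_d$, together with
\begin{equation}\label{nil}
\{x_1,y_1\}\{x_2,y_2\}\cdots\{x_m,y_m\}=0.
\end{equation}
\end{mydef}

Finite-dimensional algebras were shown to have finitely based identities in \cite{Ke} in the associative case, in \cite{VZ} in the Jordan case, and in \cite{Il} in the Lie case; see \cite{D26} for a survey. The identities of Poisson algebras were first studied in \cite{Fa}, and then in \cite{MPR}. The varieties satisfying \eqref{nil} with $m=2$ are described in terms of Lie varieties in \cite{Ra}; see also \cite{RC}. To our knowledge, the finite basis problem for finite-dimensional Poisson algebras has remained open.

For $m>2$, an identity may involve products of several Lie polynomials. Its consequences are obtained by substituting into all the factors at once, and one cannot take the bracket of a single factor with a new variable. The problem therefore concerns tensor powers of a relatively free Lie algebra, rather than its ideals.

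In the present paper, we study these tensor powers as modules over a Lie algebra of vector fields. Let $L$ be the free Lie algebra on $x_1,\ldots,x_n$, where $n\geq2$, and let $\fd$ be the Lie algebra of derivations of $L$ with image in $L'=[L,L]$. We show:

\begin{thm}\label{tensorthm}
Let $F$ be the quotient of $L$ by the identities of a finite-dimensional Lie algebra. Then $F^{\ot k}$ is a Noetherian $\fd$-module for every $k$.
\end{thm}

Our main results follow from this.

\begin{thm}\label{spechtthm}
Each variety $\mathcal P_{d,m}$ has the Specht property.
\end{thm}

\begin{thm}\label{fdthm}
The variety generated by a finite-dimensional Poisson algebra has the Specht property. In particular, the identities of such an algebra are finitely based.
\end{thm}

\begin{rem}
A Lie algebra with zero product is a Poisson algebra. Hence Theorem \ref{fdthm} fails over infinite fields of positive characteristic, by \cite{VL} and \cite{D74}. For the same reason, the Lie identities cannot be dropped from the definition of $\mathcal P_{d,m}$ without solving the Specht problem for all Lie algebras, which is open \cite[Problem 8.9]{D26}. We do not address that problem.
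\end{rem}

The paper is organized as follows. Section \ref{prelims} collects the facts which we quote. In Section \ref{action}, we introduce a class of $\fd$-modules $N_k$ suited to induction. In Section \ref{operators}, we construct elements of $U(\fd)$ whose action can be multiplied by traces. In Section \ref{structure}, we use them to prove that $N_k$ is Noetherian. In Section \ref{poisson}, we prove the theorems above.

\subsection{Acknowledgments}
Several of the ideas are borrowed. Feigin and Shoikhet \cite{FS} treated graded components of a free algebra as tensor fields, and the exceptional role of differential forms among tensor fields is due to Rudakov \cite{Ru}. Feigin, Kanel-Belov and Khoroshkin \cite{FKK} proved that tensor products of tensor field modules on affine space are Noetherian. They combine multiplication operators in the enveloping algebra, composed where necessary with the de Rham differential, with the Artin--Rees lemma; our proof has the same outline. The differences in Section \ref{operators} are a form of the differentiators of \cite{BF}, and the absorption of traces goes back to Razmyslov and Schelter. The reduction to finitely many variables in Section \ref{poisson} was used for Lie algebras by Krasilnikov (see \cite[Section 4.3]{D26}).

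\section{Preliminaries}\label{prelims}

Until Section \ref{poisson}, $\kk$ is algebraically closed. We write $U=U(L)$, and identify $\fd$ with $(L')^n$ by evaluating derivations on the generators.

\subsection{Prime algebras and traces}

\begin{thm}[{\cite[Chapter 13]{MR}, \cite[Chapters 3 and 10]{KL}}]\label{PI}
Let $K\supset\kk$ be a field, $E$ a finite-dimensional $K$-space, and $B\subset\End_K(E)$ a finitely generated $\kk$-subalgebra which spans $\End_K(E)$ over $K$. Let $Z\subset K$ be the field generated over $\kk$ by the traces of elements of $B$. Then:
\begin{enumerate}
\item $B$ is prime, $Z$ is the fraction field of its center, and $ZB$ is a central simple $Z$-form of $\End_K(E)$.
\item The Gelfand--Kirillov dimension of $B$ is $\operatorname{trdeg}_\kk Z$, and that of any proper quotient of $B$ is smaller.
\item $B$ has a nonzero ideal closed under multiplication by traces.
\end{enumerate}
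\end{thm}

\subsection{Semisimple Lie algebras}
Let $\fs$ be semisimple, with simply connected group $G$. A generic point of $\fs^n$ generates $\fs$. The maximal subalgebras of $\fs$ fall into finitely many conjugacy classes, and each is parabolic or semisimple \cite{Dy}.

We use three facts of invariant theory \cite{PV}. Isotypic components of the coordinate ring of an affine $G$-variety are finite over the invariants. The invariants of a representation are finite over any graded subalgebra whose elements of positive degree cut out the null cone. Finally, invariants of an algebraic group which separate its generic orbits generate its field of rational invariants.

\subsection{Commutative algebra}

\begin{thm}[\cite{EH}]\label{EH}
If $\fc$ is an ideal of a finitely generated commutative $\kk$-algebra, there is an $e$ such that $\bigcap\fm^e\subset\fc$, where $\fm$ runs over the maximal ideals containing $\fc$.
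\end{thm}

\begin{lma}\label{extend}
Let $R$ be a polynomial ring, $\fa$ an ideal, $\fq$ a prime, and $\varphi:\fa\to R/\fq$ an $R$-linear map. After multiplication by a nonzero element of $R/\fq$, the map $\varphi$ is the restriction of an operator $\sum c_\beta\partial^\beta$, with $c_\beta\in R/\fq$.
\end{lma}

\begin{proof}
By the Artin--Rees lemma, $\varphi$ kills $\fa\cap\fq^e$ for some $e$. Choose among the variables a transcendence basis of $\kappa=\operatorname{Frac}(R/\fq)$. Taylor expansion in the remaining variables identifies $(R/\fq^e)_\fq$ with a truncated polynomial ring over $\kappa$. Then $\varphi$ induces a $\kappa$-linear functional on an ideal of this ring. We extend it to the whole ring and clear denominators.
\end{proof}

\begin{lma}\label{diffop}
Let $C$ be a domain, and $\Phi:M\to M'$ a differential operator of $C$-modules, with $M'$ torsion-free. If $\Phi(cM)=0$ for some $c\neq0$, then $\Phi=0$.
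\end{lma}

\begin{proof}
Each commutator $[\Phi,c']$ kills $cM$, so vanishes by induction on the order. Thus $\Phi$ is $C$-linear, and $c\Phi=0$.
\end{proof}

\section{Action of $\fd$ on tame functions}\label{action}

A \emph{datum} consists of a finite-dimensional Lie algebra $\fr=\fs\oplus\ft$, with $\fs$ semisimple and $\ft$ central, a finite-dimensional semisimple $\fr$-module $W$, and an irreducible closed subvariety $Y\subset\ft^n$. Any of $\fs,\ft,W$ may be zero. We regard $W$ as an abelian Lie algebra, and put
$$\fg=\fr\ltimes W,\qquad X=\fs^n\times Y\times W^n\subset\fg^n.$$
We write points of $X$ as $z=x+\xi$, with $x\in\fs^n\times Y$ and $\xi\in W^n$. An element $w\in\fd$ acts on $\kk[X]$ as the vector field $z\mapsto w(z)\in(\fs\oplus W)^n$. This action is $\kk[Y]$-linear, and commutes with the automorphisms of $\fg$ which preserve $X$. Among these are the \emph{gauge transformations}
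$$\xi_i\mapsto\xi_i+x_i\eta,\qquad\eta\in W.$$

\begin{mydef}
An \emph{elementary function} is a function $\lambda(u(x)z_i)$, where $\lambda\in\fg^*$, $u\in U$, and $u(x)$ acts on $\fg$ through the adjoint action of $\fr$. Let $T_k\subset\kk[X]$ be the span of the products of at most $k$ elementary functions, and let $N_k\subset T_k$ be the gauge invariant part. A function is \emph{tame} if it lies in some $T_k$.
\end{mydef}

We fix a decomposition of $W$ into simple summands.

\begin{lma}\label{tame}
We have the following:
\begin{enumerate}
\item $T_k$ and $N_k$ are $\fd$-modules, graded by the degree in each summand of $W$. The total degree in $W$ is at most $k$.
\item A reductive group of automorphisms of $\fg$ preserving $\fr$, $W$ and $X$ acts on $N_k$ with finitely many isotypic components.
\item The coordinates of $\ft^n$ lie in $T_1$. If $Y=\ft^n$, then $T_k$ is stable under the partial derivatives in these coordinates.
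\item Let $\fr'\subset\fr$ be a subalgebra, and $\fm\subset\fr$ an $\fr'$-submodule. For $x\in(\fr')^n$, $\mu\in\fm^n$ and $v\in\fg$, the part of $u(x+\mu)v$ of degree $j$ in $\mu$ is a sum of terms
$$[u_1(x)\mu_{i_1},[\ldots,[u_j(x)\mu_{i_j},u_0(x)v]\ldots]].$$
\end{enumerate}
\end{lma}

\begin{proof}
We may take each $\lambda$ to be supported on $\ft$, on a simple ideal of $\fs$, or on a summand of $W$. Any Lie polynomial in $z$ has the form $\sum u_l(x)x_l+\sum u_l'(x)\xi_l$, which gives (1). Automorphisms as in (2) change only $\lambda$, so $T_k$ is a quotient of a sum of copies of the $(\fg^*)^{\ot i}$, $i\leq k$. Claim (3) holds because $\ft$ acts by scalars on each simple summand. Claim (4) is the Leibniz rule.
\end{proof}

Theorem \ref{tensorthm} will be deduced from:

\begin{thm}\label{noeth}
For every datum and every $k$, the $\fd$-module $N_k$ is Noetherian.
\end{thm}

The proof occupies Sections \ref{action}--\ref{structure}. We argue by induction on $(\dim\fs,\dim Y)$, ordered lexicographically.

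\subsection{Restriction to a stable subscheme}

\begin{prop}\label{boundary}
Assume Theorem \ref{noeth} for all smaller data. If $\fc\subset\kk[\fs^n\times Y]$ is a nonzero $\fd$-stable ideal, then $N_k/(N_k\cap\fc\,\kk[X])$ is Noetherian.
\end{prop}

\begin{proof}
Let $Y_0\subsetneq Y$ be the set of $y$ such that $\fc$ vanishes on $\fs^n\times\{y\}$, and let $\mathfrak y$ be its ideal. On the open set of tuples generating $\fs$, the fields of $\fd$ span the tangent bundle of $\fs^n$, so there $\fc$ is stable under all derivatives along $\fs^n$. Hence a zero of $\fc$ either lies over $Y_0$, or has its $\fs$-component in $\fp^n$ for some maximal subalgebra $\fp$. By Theorem \ref{EH}, there is an $e$ such that $f\in\fc\,\kk[X]$ whenever both of the following hold:
\begin{enumerate}
\item[(a)] $f\in\mathfrak y^e\,\kk[X]$;
\item[(b)] $f$ vanishes to order $e$ along $\fp^n\times Y\times W^n$, for every maximal $\fp$.
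\end{enumerate}
For each condition we find a submodule of $N_k$ which satisfies it and has Noetherian quotient.

For (a), choose ideals $\mathfrak y^e=\fa_0\subset\cdots\subset\fa_r=\kk[Y]$ with isomorphisms $\varphi_i:\fa_i/\fa_{i-1}\to\kk[Y_i]$, where the $Y_i\subset Y_0$ are irreducible. Applied to coefficients, $\varphi_i$ commutes with $\fd$ and with gauge transformations. By Lemmas \ref{extend} and \ref{tame}(3), a nonzero multiple of $\varphi_i$ maps $N_k\cap\fa_i\kk[X]$ into a module $N_{k'}$ of the datum with $Y$ replaced by $Y_i$. The kernel is $N_k\cap\fa_{i-1}\kk[X]$. So $N_k/(N_k\cap\mathfrak y^e\kk[X])$ is Noetherian.

For (b), it suffices to treat one conjugacy class of $\fp$. Let $\fl$ be a Levi subalgebra of $\fp$ if $\fp$ is parabolic, and $\fl=\fp$ otherwise. Write $\fs=\fl\oplus\fm$ as an $\fl$-module, and $x=x'+\mu$ with $\mu\in\fm^n$. Let $N^j$ consist of those $f\in N_k$ all of whose $G$-translates have order at least $j$ in $\mu$. It is stable under $\fd$ and $G$. Consider the smaller datum
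$$\fr'=\fl\oplus\ft,\qquad W'=\fm\oplus W,\qquad Y'=Z(\fl)^n\times Y.$$
For $f\in N^j$, let $f_j$ be its part of degree $j$ in $\mu$. By Lemma \ref{tame}(4), $f_j$ lies in $T_{k+j}$ for the new datum. The part of a field $w\in\fd$ which preserves the degree in $\mu$ is the field of $w$ for the new datum, and the rest raises that degree. So $f\mapsto f_j$ commutes with $\fd$.

The function $f_j$ is clearly gauge invariant for $\eta\in W$. For $\eta\in\fm\subset\fs$, the function $\eta\cdot f$ lies in $N^j$. Its part of degree $j-1$ therefore vanishes, and that part is, up to sign, the derivative of $f_j$ along $\mu_i\mapsto\mu_i+[x_i',\eta]$. Thus $f_j$ lies in $N_{k+j}$ for the new datum.

By Lemma \ref{tame}(2), finitely many elements $g_i\in G$ span the image of $G$ in $\End(N_k)$. The maps $f\mapsto(g_if)_j$ embed $N^j/N^{j+1}$ in a Noetherian module. Hence every $N_k/N^j$ is Noetherian.

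It remains to see that $N^j$ satisfies (b), for this class, when $j$ is large. This is clear if $\fl=\fp$. Otherwise $\fm=\mathfrak u\oplus\mathfrak u^-$ and $\fp=\fl\oplus\mathfrak u$. The grading element of $\fp$ has bounded weights on $N_k$, and the degree in $W$ is bounded. So in any monomial of an element of $N_k$, the degree in $\mathfrak u$ is bounded by a linear function of the degree in $\mathfrak u^-$. If the degree in $\fm$ is large, the degree in $\mathfrak u^-$ is therefore at least $e$.
\end{proof}

\subsection{Reduced data}
Let $K=\kk(\fs^n\times Y)$. Through the generic point $x$, a simple $\fr$-module gives an absolutely simple $U\ot K$-module, whose isomorphism class we call its \emph{type}. Two modules have the same type when they are isomorphic over $\fs$ and their $\ft$-weights agree on $Y$. A type is \emph{adjoint} if it is the type of a simple ideal $\fs_a\subset\fs$, and \emph{proper} if it is neither adjoint nor trivial.

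We call $\fs_a$ \emph{free} if it acts trivially on every proper summand of $W$, and \emph{tied} otherwise. The \emph{active} types are the proper types $\tau$ occurring in $W$, and the adjoint types $a$ of the free ideals. Their direct sum is a faithful $\fs$-module. Let $j_\rho$ be the number of summands of $W$ of type $\rho$.

\begin{mydef}
A datum is \emph{reduced} if:
\begin{enumerate}
\item $W$ has no summand of trivial type;
\item $\ft=\kk^p$, with coordinates indexed by the proper types in $W$; it acts on a proper summand by the corresponding coordinate, and on an adjoint summand by zero;
\item $j_a$ is the same for all tied ideals $\fs_a$.
\end{enumerate}
For a reduced datum, $N_k^\flat\subset N_k$ consists of the functions which are linear in each summand of active type.
\end{mydef}

\begin{lma}\label{reduce}
For any datum, $N_k$ embeds in a finite sum of modules $N^\flat_{k'}$ of reduced data with the same $\fs$ and no larger $\dim Y$.
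\end{lma}

\begin{proof}
We pass to a multihomogeneous component, discard the summands which it does not involve, and polarize. This leaves multilinear functions. Both $\fd$ and the gauge transformations fix the coordinates of a trivial summand, so we remove these summands by taking coefficients.

Let $Y'\subset(\kk^p)^n$ be the closure of the image of $Y$ under the weights of the proper types. Our functions are combinations of elements of $T_k$ for $Y'$, whose coefficients are polynomials on $Y$ of degree at most $k$. These polynomials generate a finite torsion-free $\kk[Y']$-module, which embeds in some $\kk[Y']^r$. We apply this embedding to coefficients. It commutes with $\fd$ and with gauge transformations, since both involve $Y$ only through $Y'$, and its values lie in some $T_{k'}$ by Lemma \ref{tame}(3). Finally, we arrange condition (3) by adding summands on which the functions do not depend.
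\end{proof}

\section{Operators which absorb traces}\label{operators}

We fix $k$ and a reduced datum. If there is no active type then $X$ is a point, so we assume that there is one. Let $\cO\supset N_k^\flat$ be the space of all gauge invariant polynomials on $X$ which are linear in each active summand and have degree at most $k$ in $W$.

\subsection{The trace ring}
Let $C\subset\kk[\fs^n\times Y]$ be the $\fd$-stable subalgebra generated by the functions
$$c_{j,u}=\sum_{\rho\text{ active},\ j_\rho=j}\tr_\rho u(x),\qquad j\geq0,\quad u\in U.$$
Let $H$ be the group of automorphisms of $\fg$ which preserve $\fs$, $\ft$ and $Y$, and permute the summands of $W$. Its identity component is generated by $G$ and the scalars on the summands, so $H$ is reductive. It fixes $C$ and preserves $\cO$.

\begin{lma}\label{tracering}
$\kk[\fs^n\times Y]^G$ is finite over $C$, the algebra $C$ is finitely generated, and $\operatorname{Frac}C=K^H$.
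\end{lma}

\begin{proof}
Suppose that all $c_{j,u}$ of positive degree vanish at $x\in\fr^n$. Then $x$ acts nilpotently on all active modules, so it lies in the nilradical of a Borel subalgebra of $\fs$, and hence in the null cone. This gives finiteness on $\fr^n$, and by restriction on $\fs^n\times Y$. The Artin--Tate lemma gives finite generation.

Let $x,x'$ be generic points at which $C$ takes the same values. Then the active $L$-modules at $x$ and at $x'$ are isomorphic, up to a permutation $\pi$ of the active types which preserves the numbers $j_\rho$ and the set of proper types. By faithfulness, the two surjections $L'\to\fs$ have the same kernel, so they differ by an automorphism $\theta$ of $\fs$. The $\fs$-component of $x_i$ is determined by its action on this quotient of $L'$, so $\theta$ carries it to that of $x_i'$. Traces show that $\pi$ carries the $\ft$-component of $x$ to that of $x'$; by genericity, $\pi$ preserves $Y$. Using condition (3) for the tied ideals, we extend $(\theta,\pi)$ to an element of $H$ taking $x$ to $x'$. So $C$ separates generic $H$-orbits.
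\end{proof}

\subsection{Higher order substitutions}
Put $A=(\fs\oplus W)^n\ot K[W^n]$, with $U$ acting through $\operatorname{ad}z$. Tensor powers of $A$ are taken over $K[W^n]$, and we call their factors \emph{slots}. For $t\in A^{\ot q}$, let $D_tf$ be the $q$-th differential of $f$ evaluated on $t$. Evaluation at $z$ gives a $U^{\ot q}$-linear map $\fd^{\ot q}\to A^{\ot q}$, where $U$ acts on $\fd=(L')^n$ by the adjoint action. We thus have operators $D_p$ for $p\in\fd^{\ot q}$. They come from $U(\fd)$, by induction on $q$ and the formula
$$w_1\circ D_{w_2\ot\cdots\ot w_q}=D_{w_1\ot\cdots\ot w_q}+\sum_{l\geq2}D_{w_2\ot\cdots\ot w_1(w_l)\ot\cdots\ot w_q}.$$

\begin{mydef}
Let $\mathcal D$ be the $C$-module of operators $D$ on $\cO$ such that $cD$ comes from $U(\fd)$ for all $c\in C$.
\end{mydef}

For an active type $\rho$, let $\fg[\rho]$ be the sum of the summands of $W$ of type $\rho$, together with $\fs_a$ if $\rho=a$ is adjoint. This is an ideal of $\fg$, and $\fg[a]$ is a direct factor. Let $\fh$ be the $K$-span of the elements $w(z)$, $w\in L'$. It is a $U\ot K$-module of finite dimension over $K$. Let $\fh_\rho$ consist of its elements with values in $\fg[\rho]$.

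\begin{lma}\label{density}
For $\fs_a$ free, $\fh_a$ surjects onto $\fs_a\ot K$. For $\tau$ proper, there is a $K$-linear map $s_\tau:\tau^n\to\tau^n$, congruent to the identity modulo $\{(x_i\eta)_i:\eta\in\tau\}$, such that $\fh_\tau^n$ contains the element $s_\tau\xi$ obtained by applying $s_\tau$ in every summand of type $\tau$.
\end{lma}

\begin{proof}
The first claim holds because $\fg[a]$ and its complement have no type in common.

The component of $w(z)$ in a summand of type $\tau$ is a linear function $\tau^n\to\tau$, the same for all such summands. So $\fh$ maps onto a submodule $\bar\fh\subset(\fs\ot K)\oplus\Hom_K(\tau^n,\tau)$. Counting composition factors of type $\tau$, we find $\fh_\tau=\bar\fh\cap\Hom_K(\tau^n,\tau)$. As $\tau$ is absolutely simple, this is $\Hom_K(\tau^n/Z,\tau)$ for a subspace $Z$. It suffices to show that every $\xi\in Z$ has the form $(x_i\eta)_i$.

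Let $\mathfrak e$ be the $K$-subalgebra generated by the $x_i+\xi_i$. As $\xi\in Z$, we have $[\mathfrak e,\mathfrak e]\cap\tau=0$. Since $\tau$ is simple and nontrivial, $\mathfrak e\cap\tau=0$. So $\mathfrak e$ is the graph of a $1$-cocycle on a subalgebra of $\fr\ot K$ containing $\fs\ot K$. This subalgebra is reductive, and its first cohomology with coefficients in $\tau$ vanishes.
\end{proof}

We now allot $q_\tau=j_\tau$ slots to each active proper type, and any number $q_a\geq\max(j_a,1)$ to each free ideal. Let $q=\sum q_\rho$, and let $\sigma_0(l)$ be the type to which slot $l$ is allotted. A \emph{shape} is a $q$-tuple $\sigma$ of types occurring in $\fs\oplus W$. Let $\fp_\sigma\subset U^{\ot q}$ be the annihilator of $\bigotimes_l\sigma(l)$, which is a prime ideal. We call $\sigma$ \emph{good} if $\fp_\sigma\subset\fp_{\sigma_0}$.

\begin{lma}\label{shapes}
A good shape has the form $\pi\circ\sigma_0$, where $\pi$ is a permutation of the active types, and $\rho$ and $\pi\rho$ have the same annihilator in $U$.
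\end{lma}

\begin{proof}
The trace field $Z_\sigma$ of $U^{\ot q}/\fp_\sigma$ is generated by the $\tr_{\sigma(l)}u$, and so lies in $\operatorname{Frac}\kk[\fs^n\times Y]^G$. By Lemma \ref{tracering}, the latter field is algebraic over $Z_{\sigma_0}$. If $\sigma$ is good, Theorem \ref{PI}(2) therefore forces $\fp_\sigma=\fp_{\sigma_0}$. So the annihilators agree in each slot. By Theorem \ref{PI}(1), there is an isomorphism $Z_{\sigma_0}\cong Z_\sigma$ taking $\tr_{\sigma_0(l)}u$ to $\tr_{\sigma(l)}u$. Types are determined by their traces, so $\sigma=\pi\circ\sigma_0$ with $\pi$ injective.

A type is adjoint exactly when the image of $L$ spans a simple Lie algebra of which it is the adjoint module. By Theorem \ref{PI}(1), this depends only on the annihilator. Hence $\pi$ permutes the proper types, and maps adjoint types to adjoint types. If a free ideal $\fs_a$ were missing from $\sigma$, then $Z_\sigma$ would not involve $\fs_a^n$, and its transcendence degree would be too small. So $\pi$ also permutes the free ideals.
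\end{proof}

For a free ideal we write $\fg[a]=\fs_a\ot(\kk\oplus\kk\epsilon_1\oplus\cdots\oplus\kk\epsilon_{j_a})$, where $\epsilon_\nu\epsilon_{\nu'}=0$. The corresponding component of $z$ is $x^a+\sum\epsilon_\nu\xi^\nu$. A covector $h\in(\fs_a^n)^*\ot K$ is \emph{horizontal} if it kills all $([x^a_i,\eta])_i$. We let $h^{(l)}$ denote multiplication by $\sum_\nu h(\xi^\nu)\epsilon_\nu$ in slot $l$.

\begin{prop}\label{absorb}
The $K$-span $K\mathcal D$ contains $D_t$ whenever $t=\bigotimes_\rho t_\rho$, where $t_\tau=(s_\tau\xi)^{\ot j_\tau}$ and
$$t_a=\prod_{i=1}^{j_a}\bigl(h_i^{(l_i)}-h_i^{(l_i')}\bigr)\cdot(v_1\ot\cdots\ot v_{q_a}).$$
Here the $h_i$ are horizontal, $l_i,l_i'$ are slots allotted to $a$, and $v_l\in\fs_a^n\ot K$.
\end{prop}

\begin{proof}
We define three ideals of $U^{\ot q}$. First, let
$$A_{good}=\bigoplus_{\sigma\text{ good}}\ \bigotimes_l\bigl(\fg[\sigma(l)]^n\ot K[W^n]\bigr)\subset A^{\ot q}.$$
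The quotient $A^{\ot q}/A_{good}$ has a finite filtration whose factors have shapes which are not good. It is therefore killed by a product $\mathfrak k$ of the corresponding primes, and $\mathfrak k\not\subset\fp_{\sigma_0}$.

Second, suppose that $u\in U$ acts on the type $a$ as a scalar $\phi$. Then it acts on $\fg[a]$ as $\phi+\sum d\phi(\xi^\nu)\epsilon_\nu$. Let $\mathfrak z_a$ be generated by the differences $u^{(l)}-u^{(l')}$, for such $u$ and for slots $l,l'$ allotted to $a$, and let $\mathfrak z=\prod_a\mathfrak z_a^{j_a}$. By Lemma \ref{shapes}, $u$ also acts as a scalar on the type $\pi a$ whenever $\pi\circ\sigma_0$ is good. So on $A_{good}$, the ideal $\mathfrak z_a$ raises the number of slots allotted to $a$ whose entry lies in $W$.

Third, let $\fa=\bigotimes_l\fa_l$, where $\fa_l\subset U$ is the preimage of the ideal given by Theorem \ref{PI}(3) for the type $\sigma_0(l)$. Then $\fa\not\subset\fp_{\sigma_0}$. We put
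$$P=\fa\,\mathfrak z\,\mathfrak k\cdot\fd^{\ot q}.$$

We claim that $D_p\in\mathcal D$ for $p\in P$. Let $p=bp'$, with $b\in\fa$ and $p'\in\mathfrak z\mathfrak k\cdot\fd^{\ot q}$. The value of $p'$ lies in $A_{good}$, and among the slots allotted to each $\rho$ it has at least $j_\rho$ entries in $W$. In the component $\pi\circ\sigma_0$, these entries differentiate in the summands of type $\pi\rho$, in which elements of $\cO$ have degree $j_{\pi\rho}$. So this component acts by zero unless $j_{\pi\rho}\geq j_\rho$ for all $\rho$, that is, unless $\pi$ preserves the numbers $j_\rho$. Terms with further entries in $W$ also act by zero. It follows that $D_{bp'}$ depends only on the action of $b$ on the simple modules $\bigotimes_l\pi\sigma_0(l)$, for such $\pi$.

For each $\rho$ with $j_\rho=j$, we may multiply $b$ by the trace of $u$ in one slot allotted to $\rho$, without leaving $\fa$. The sum of the results is an element $b'\in\fa$ which acts on each of those simple modules as $c_{j,u}b$. Thus $c_{j,u}D_{bp'}=D_{b'p'}$, and the claim follows.

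The $K$-span of the values of $P$ contains $\fa\mathfrak z\mathfrak k\cdot Q$, where $Q$ is the image of $\bigotimes_l\fh_{\sigma_0(l)}^n$ in $A^{\ot q}$. The module $Q$ has finite length, and all its factors have shape $\sigma_0$. An ideal not contained in $\fp_{\sigma_0}$ acts surjectively on such a module, so $\fa\mathfrak z\mathfrak kQ=\mathfrak zQ$.

By Theorem \ref{PI}(1) and the null cone criterion, the scalars $\phi$ generate a field of invariants of transcendence degree $(n-1)\dim\fs_a$. So their differentials span the horizontal covectors. By Lemma \ref{density}, $\mathfrak zQ$ contains $t$, up to terms with further entries in $W$. These terms act by zero.
\end{proof}

\subsection{The operator $\Phi$}
Let $\fs_a$ be free. In the variables $x^a,\xi^1,\ldots,\xi^{j_a}$, an element of $\cO$ is a covariant tensor field on $\fs_a^n$, and in these variables $\fd$ acts by Lie derivatives. Gauge invariance says that the tensor field is horizontal. Let $\Alt_a$ be the projection onto differential forms, $d_a$ the de Rham differential, $\iota_a$ the contraction with the Euler field of $\fs_a^n$, and $\Cas_a$ the Casimir operator of $\fs_a$. The operator
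$$\Psi_a=(1-\Alt_a)+\Cas_a\Alt_a$$
is diagonalizable, and commutes with $\fd$ and $C$. Its kernel consists of the $\fs_a$-invariant horizontal forms, which we call \emph{basic} in $a$. Both $d_a$ and $\iota_a$ take basic forms to basic forms.

For a set $B$ of free ideals, let $\cO^B$ be the intersection of the kernels of the $\Psi_a$, $a\in B$, with the images of the $\Psi_a$, $a\notin B$. Then $\cO=\bigoplus_B\cO^B$, and $N_k^\flat$ decomposes accordingly. The sum $\cO^{(b)}=\bigoplus_{|B|=b}\cO^B$ is $H$-stable. We define an $H$-equivariant differential operator $\Phi$ on it by
$$\Phi|_{\cO^B}=\prod_{a\notin B}\Psi_a\prod_{a\in B}\iota_ad_a.$$

\begin{cor}\label{Phi}
On $\cO^{(b)}$, the operator $\Phi$ agrees with an element of $K\mathcal D$.
\end{cor}

\begin{proof}
We compute the operators of Proposition \ref{absorb}, choosing the coefficients of $t_a$ in $\kk(\fs_a^n)$. By gauge invariance, $t_\tau$ contributes the scalar $j_\tau!$. So $D_t$ is, up to a scalar, a product of operators in the separate variables of the $\fg[a]$. Fix $a$, and put $j=j_a$. A term of $t_a$ vanishes if two of the $h_i$ fall in the same slot. If each $h_i$ falls in a different slot $l(i)$, the term sends a tensor field $\omega$ to
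$$\sum_{\pi\in S_j}\pi(h_1\ot\cdots\ot h_j)\,\bigl\langle\partial\omega,\pi(v_{l(1)}\ot\cdots\ot v_{l(j)})\bigr\rangle,$$
where $\partial$ is the derivative along the remaining $v_l$.

Take $q_a=j\geq2$, and the product
$$(h_1^{(1)}-h_1^{(2)})(h_2^{(2)}-h_2^{(1)})\prod_{i\geq3}(h_i^{(i)}-h_i^{(1)}).$$
We obtain $\sum_\pi\pi(h)\langle\omega,\pi(v)\rangle$, with $h$ any horizontal tensor, and $v$ any tensor symmetric in its first two places. Permuting $h$, we may allow any two places, and so any $v$ killed by alternation. Let $h$ run over a basis of horizontal tensors, let $v$ run over $1-\Alt_a$ applied to a dual family, and add. The result is $j!(1-\Alt_a)\omega$. For $j\leq1$, this operator is zero.

Next take $q_a=j+1$, with slots $0,\ldots,j$. Alternating the product $\prod_i(h_i^{(i)}-h_i^{(0)})$ in the $h_i$, we obtain a nonzero multiple of
$$(d_a\Alt_a\omega)(v_0,\ldots,v_j)\;h_1\wedge\cdots\wedge h_j.$$
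With $q_a=j+2$, the extra slot differentiates the coefficient once more. We thus obtain $\Lambda\circ d_a\Alt_a$, for every operator $\Lambda$ of order at most one with values in horizontal $j$-forms.

On horizontal forms, $\eta\in\fs_a$ acts by $\iota_\eta d_a$, so $\Cas_a\Alt_a$ has this form. So does $\operatorname{hor}_a\iota_ad_a\Alt_a$, where $\operatorname{hor}_a$ is any projection onto horizontal forms over $\kk(\fs_a^n)$. Hence $K\mathcal D$ contains
$$\Phi_B=\prod_{a\notin B}\Psi_a\prod_{a\in B}\operatorname{hor}_a\iota_ad_a\Alt_a.$$
This agrees with $\Phi$ on $\cO^B$. It kills $\cO^{B'}$ for any other $B'$ of the same size, since some $a\in B'$ is not in $B$. So $\Phi=\sum_{|B|=b}\Phi_B$ on $\cO^{(b)}$.
\end{proof}

\section{Structure of submodules of $N_k$}\label{structure}

We now complete the inductive step in Theorem \ref{noeth}. By Lemma \ref{reduce}, it suffices to treat $N_k^\flat$ for reduced data. We use a second induction, on the sum of the $j_a$ over the free ideals, for all $k$ at once.

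Let $N=N_k^\flat\cap\cO^{(b)}$; we must show that $N$ is Noetherian. Let $\mathbf d$ be the direct sum, over $|B|=b$, of the maps $\prod_{a\in B}d_a$ on $\cO^B$. It is a homomorphism of $\fd$-modules, and we treat its kernel and its image separately.

On basic forms of weight $e$ for the Euler field of $\fs_a^n$, we have $\iota_ad_a+d_a\iota_a=e$. So $\Pi_a=e^{-1}\iota_ad_a$, taken to be zero when $e=0$, is a projection with $d_a\Pi_a=d_a$. Let $\Pi$ act on $\cO^B$ as $\prod_{a\in B}\Pi_a$. Then $\mathbf d\Pi=\mathbf d$. Moreover, $\Phi$ is diagonalizable, and $\Pi$ is the projection onto the sum of its nonzero eigenspaces.

The space $T_k$ is graded by the weight $e$, because elementary functions supported outside $\fg[a]$ do not involve its variables. By Lemma \ref{tame}(4), $d_a$ maps $T_k$ to $T_{k+1}$ for the datum with one more summand of type $a$. The operator $\iota_a$, which sets one $\xi^\nu$ equal to $x^a$, does not increase $k$. Hence $\Pi N\subset N_{k'}$, where $k'$ is $k$ plus the number of free ideals.

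\begin{prop}\label{kernel}
$N\cap\ker\mathbf d$ is Noetherian.
\end{prop}

\begin{proof}
Let $f\in N\cap\cO^B$, with $\mathbf df=0$. Then $\Pi f=0$, so after ordering $B$ we have
$$f=\sum_{a\in B}(1-\Pi_a)\prod_{a'\in B,\ a'<a}\Pi_{a'}f.$$
The term indexed by $a$ lies in the $\fd$-module $Z_a$ of elements of $N^\flat_{k'}$ which are basic in $a$ and killed by $d_a$.

If $j_a=0$, such functions do not depend on $x^a$. They belong to the datum with $\fs_a$ removed, so $Z_a$ is Noetherian by the first induction. If $j_a>0$, an element $g\in Z_a$ of weight $e$ equals $d_a(e^{-1}\iota_ag)$. So $Z_a$ lies in the image under $d_a$ of the basic part of $N^\flat_{k'}$, for the datum with one summand of type $a$ removed. It is Noetherian by the second induction.
\end{proof}

\begin{prop}\label{image}
For any chain $I_1\subset I_2\subset\cdots$ of submodules of $N$, the chain $\mathbf dI_i$ stabilizes.
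\end{prop}

\begin{proof}
Among the polynomials on $X$ of degree at most $k$ in $W$, let $M'$ be the sum of the $H$-isotypic components which meet $N_k$. By Lemmas \ref{tame}(2) and \ref{tracering}, it is a finite $C$-module. It is also a direct summand of $\kk[X]$ over $C$. The $C$-submodule $M=M'\cap\cO^{(b)}$ contains $N$, and is stable under $\fd$ and $\Phi$.

Let $J_i$ be the largest $C$-submodule contained in $I_i$. It is $\fd$-stable, since $J_i+\fd J_i$ is again a $C$-module. The $J_i$ increase, so they are equal to some $J$ for $i\geq i_0$. Let $\bar J/J$ be the torsion submodule of $M/J$, and let $\fc\subset C$ be its annihilator. Then $\fc\neq0$, and $\bar J$ and $\fc$ are $\fd$-stable.

We claim that $\Phi I_i\subset\bar J$. By Corollary \ref{Phi}, $\Phi=\sum\kappa_lD_l$, with $\kappa_l\in K$ and $D_l\in\mathcal D$. For $f\in I_i$, the space $\mathcal Df$ is a $C$-submodule of $I_i$, so the $f_l=D_lf$ lie in $J$. Since $\Phi$ and the $D_l$ commute with $H$, we have
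$$h\Phi f=\sum_l\kappa_l\,hf_l\qquad\text{for all }h\in H.$$
Among the relations of this form, choose one with the fewest $f_l$. Its coefficients are unique, and hence $H$-invariant. By Lemma \ref{tracering} they lie in $\operatorname{Frac}C$, which proves the claim.

In particular, $\Phi J\subset\bar J$. By Lemma \ref{diffop}, applied to the induced operator $\bar J\to M/\bar J$, we have $\Phi\bar J\subset\bar J$. Each $\Pi f$ is a linear combination of the $\Phi^rf$ with $r\geq1$. Therefore
$$\Pi I_i\subset N^+:=\bar J\cap N_{k'}.$$

By the Artin--Rees lemma, there is an $r$ with
$$\bar J\cap\fc^r\kk[X]=\bar J\cap\fc^rM'\subset\fc\bar J\subset J.$$
Using $\mathbf d\Pi=\mathbf d$, we obtain, for $i\geq i_0$,
$$\mathbf d\bigl(N^+\cap\fc^r\kk[X]\bigr)\subset\mathbf dI_i\subset\mathbf dN^+.$$
The module $N^+/(N^+\cap\fc^r\kk[X])$ is Noetherian by Proposition \ref{boundary}, so the chain $\mathbf dI_i$ stabilizes.
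\end{proof}

Propositions \ref{kernel} and \ref{image} show that $N$ is Noetherian. This proves Theorem \ref{noeth}.

\section{Identities of Poisson algebras}\label{poisson}

The field $\kk$ is again arbitrary of characteristic zero. Extension of scalars preserves strict inclusions, so chain conditions may be checked over its algebraic closure.

\begin{proof}[Proof of Theorem \ref{tensorthm}]
By Ado's theorem, we may assume that the finite-dimensional algebra is $\mathfrak{sl}_d$. Then $F$ is the space of maps $\mathfrak{sl}_d^n\to\mathfrak{sl}_d$ given by Lie polynomials. Take the datum $\fs=\mathfrak{sl}_d^{\oplus k}$, $\ft=W=0$. Evaluating the $l$-th tensor factor in the $l$-th summand of $\fs$ gives an embedding of $\fd$-modules
$$F^{\ot k}\hookrightarrow N_k\ot\mathfrak{sl}_d^{\ot k},$$
where $\fd$ acts trivially on $\mathfrak{sl}_d^{\ot k}$. Now apply Theorem \ref{noeth}.
\end{proof}

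\begin{proof}[Proof of Theorem \ref{spechtthm}]
By \cite{Il}, the identities of a finite-dimensional Lie algebra in characteristic zero are finitely based. So $\mathcal P_{d,m}$ is finitely based, and it suffices to prove the ascending chain condition for the ideals of identities of its subvarieties.

The free unital Poisson algebra on a vector space $V$ is the symmetric algebra of the free Lie algebra on $V$; in the non-unital case one omits the constants. Let $F(V)$ be the free algebra on $V$ in the variety generated by $\mathfrak{sl}_d$, and let $F'(V)$ be its derived algebra. The ideal of identities of a subvariety of $\mathcal P_{d,m}$ is determined by its image $I(V)$ in the commutative algebra
$$R(V)=S(F(V))/(F'(V))^m\cong\bigoplus_{j<m}S(V)\ot S^jF'(V).$$
This image is an ideal, and is functorial in $V$.

Since $F(V)$ embeds in $S(V\ot\mathfrak{sl}_d^*)\ot\mathfrak{sl}_d$, its Schur functors have fewer than $d^2$ rows. By the Littlewood--Richardson rule, those of $R$ have at most $n=md^2$ rows. So $I$ is determined by $I(\kk^n)$. This ideal is stable under the substitutions $x_i\mapsto x_i+sw_i$, for $s\in\kk$ and $w\in\fd$, and hence under $\fd$.

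Filter $R(\kk^n)$ by the powers of the ideal generated by $F'=F'(\kk^n)$. The filtration is finite, with graded components
$$\kk[x_1,\ldots,x_n]\ot S^jF',\qquad 0\leq j<m.$$
As $\fd$ maps the $x_i$ into $F'$, it acts only on the second factor, which is Noetherian by Theorem \ref{tensorthm}. By the Hilbert basis theorem for modules, each component is Noetherian over $U(\fd)[x_1,\ldots,x_n]$. So the $\fd$-stable ideals of $R(\kk^n)$ satisfy the ascending chain condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fdthm}]
By Ado's theorem, the Lie algebra of a finite-dimensional Poisson algebra embeds in some $\mathfrak{sl}_d$. A derivation of a finite-dimensional commutative algebra in characteristic zero preserves the nilradical, and vanishes on the quotient, which is a product of fields. So all brackets lie in the nilradical, and \eqref{nil} holds for some $m$. The algebra therefore lies in $\mathcal P_{d,m}$, and Theorem \ref{spechtthm} applies.
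\end{proof}

\begin{thebibliography}{FKK}
\bibitem[BF]{BF} Y. Billig, V. Futorny, \emph{Classification of irreducible representations of Lie algebra of vector fields on a torus}, J. Reine Angew. Math. 720 (2016).
\bibitem[D74]{D74} V. Drensky, \emph{Identities in Lie algebras}, Algebra i Logika 13 (1974).
\bibitem[D26]{D26} V. Drensky, \emph{Finite basis problem for varieties of algebraic systems}, arXiv:2602.18805.
\bibitem[Dy]{Dy} E. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik 30 (1952).
\bibitem[EH]{EH} D. Eisenbud, M. Hochster, \emph{A Nullstellensatz with nilpotents and Zariski's main lemma on holomorphic functions}, J. Algebra 58 (1979).
\bibitem[Fa]{Fa} D. Farkas, \emph{Poisson polynomial identities}, Comm. Algebra 26 (1998).
\bibitem[FKK]{FKK} B. Feigin, A. Kanel-Belov, A. Khoroshkin, \emph{On Noetherianity of tensor modules and homology of subalgebras of vector fields}, arXiv:2211.08510.
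\bibitem[FS]{FS} B. Feigin, B. Shoikhet, \emph{On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebras}, Math. Res. Lett. 14 (2007).
\bibitem[Il]{Il} A. Iltyakov, \emph{On finite basis of identities of Lie algebra representations}, Nova J. Algebra Geom. 1 (1992).
\bibitem[Ke]{Ke} A. Kemer, \emph{Ideals of identities of associative algebras}, Amer. Math. Soc., 1991.
\bibitem[KL]{KL} G. Krause, T. Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, Amer. Math. Soc., 2000.
\bibitem[MR]{MR} J. McConnell, J. Robson, \emph{Noncommutative Noetherian rings}, Amer. Math. Soc., 2001.
\bibitem[MPR]{MPR} S. Mishchenko, V. Petrogradsky, A. Regev, \emph{Poisson PI algebras}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem[PV]{PV} V. Popov, E. Vinberg, \emph{Invariant theory}, in Algebraic Geometry IV, Springer, 1994.
\bibitem[Ra]{Ra} S. Ratseev, \emph{Correlation of Poisson algebras and Lie algebras in the language of identities}, Mat. Zametki 96 (2014).
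\bibitem[RC]{RC} S. Ratseev, O. Cherevatenko, \emph{Codimensions of varieties of Poisson algebras with Lie nilpotent commutants}, Trudy Inst. Mat. Mekh. UrO RAN 22 (2016).
\bibitem[Ru]{Ru} A. Rudakov, \emph{Irreducible representations of infinite-dimensional Lie algebras of Cartan type}, Math. USSR-Izv. 8 (1974).
\bibitem[VZ]{VZ} A. Vais, E. Zelmanov, \emph{Kemer's theorem for finitely generated Jordan algebras}, Izv. Vyssh. Uchebn. Zaved. Mat. (1989), no. 6.
\bibitem[VL]{VL} M. Vaughan-Lee, \emph{Varieties of Lie algebras}, Quart. J. Math. Oxford 21 (1970).
\end{thebibliography}

\end{document}
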